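\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\Emin}{\mathcal E_{\min}}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bI}{\mathbf I}
\newcommand{\bPi}{\mathbf\Pi}
\newcommand{\bPhi}{\mathbf\Phi}
\newcommand{\bPsi}{\mathbf\Psi}
\newcommand{\us}{\mathbf u^{*}}
\newcommand{\uh}{\hat{\mathbf u}}
\newcommand{\half}{\tfrac12}
\newcommand{\dist}{\operatorname{dist}}

\title{\textbf{Certifying Extreme Event Mechanisms for Prediction and Control with Committor-Balanced Projections}}
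\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extreme events in high-dimensional systems are often driven by a few directions. Sensitivity-balanced projections (CoBRAS) have recently been used to find such directions and to suppress events by actuating them, but the evidence for suppression is numerical. In this work, we give a projection with a two-sided closed-loop guarantee for arbitrary nonlinear systems with additive noise. It balances the covariance of the forcing against the gradient of the log-probability that no event occurs. Let $\theta_r$ be the fraction of the squared singular values discarded at rank $r$. Let $\Emin$ be the least energy that rules out the event with unrestricted actuation; for rare events it is close to the event probability. We prove that actuating $r$ modes lowers the event probability to at most $4\theta_r\Emin$, using energy at most $(1+4\theta_r)\Emin$. Conversely, suppose the event is unlikely from every initial state, and that any $r$ actuators under any feedback law reach probability $\varepsilon\Emin$ with energy $(1+\varepsilon)\Emin$. Then $\theta_r\le5\varepsilon\log^2(e/\varepsilon)$. Both bounds have optimal order, and their constants do not depend on the dimension, horizon, noise amplitude or rarity. CoBRAS admits no such guarantee: we exhibit a system where it fails at every rank below the state dimension, while one of our modes succeeds. Finally, we extend the results to localized actuation, to learned surrogates and, under a Poincar\'e inequality, to forecasts.
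\end{abstract}

\noindent Turbulent bursts, seizures and rogue waves occupy a small share of a system's history, yet account for much of the damage it does~\cite{fs19}. The systems that produce them have many degrees of freedom, while an operator can usually afford only a few actuators and little energy. Before building a controller, one would like to know how many directions must be actuated, which ones, and what fraction of the events will remain.

Candidate directions have been obtained from variational problems~\cite{fs17} and optimally time-dependent modes~\cite{otd}. Recently, Zolman et al.~\cite{zolman} obtained them from the covariance balancing reduction using adjoint snapshots (CoBRAS)~\cite{otto}, and added localized and surrogate-based variants. They propose control as the test of a mechanism: if weak actuation of $r$ modes suppresses the events, then those modes carry the mechanism. CoBRAS passes this test in simulations of three systems. However, their work does not predict the outcome of the test, or say whether other modes would do better.

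The theory of gradient-based dimension reduction addresses a different question. It gives upper bounds on the error in approximating a function or a density, assuming Gaussian inputs or a functional inequality~\cite{zahm20,otto,zahm22}. This includes failure-informed subspaces, which concentrate gradient samples near the event threshold~\cite{uribe,breaz}, and active subspaces of drift perturbations~\cite{zou}. The construction closest to ours is that of Ameh and Otto~\cite{ameh}, who balance state and costate snapshots along optimal trajectories. We likewise use the gradient of a value function. We are not aware of an earlier result that bounds, from both sides, the event suppression attainable with $r$ actuators in a nonlinear system.

When actuation is unrestricted, the problem has a classical solution. The cheapest way to avoid an event is to condition the dynamics on its absence, which adds a drift computed from the committor~\cite{fleming,follmer,daipra}; see~\cite{du,chekroun} for recent uses. Our goal is to determine what is lost when this drift is confined to a few modes.

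\smallskip
\noindent\textbf{Contributions.} We introduce committor-balanced projections and analyze them in closed loop. In particular, we:
\begin{itemize}
\item Bound the surviving events and the excess energy by the discarded part of one spectrum, with no assumption on the distribution of states.
\item Prove a converse, so that the leading $r$ modes are optimal among all sets of $r$ actuators up to a squared logarithm. Both bounds are sharp in order.
\item Show that CoBRAS, with or without weighting toward the threshold, can miss the mechanism entirely.
\item Obtain constant-factor guarantees for bounded penalties, and a one-sided guarantee for modes computed by backpropagation.
\item Cover localized actuators, learned feedback laws and, under an additional hypothesis, forecasts.
\end{itemize}
The outcome of the control test of~\cite{zolman} can thus be bounded from the uncontrolled dynamics, before any loop is closed.

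\section{Background}
We study the systems of~\cite{zolman} with a random forcing added:
\begin{equation}\label{eq:sde}
d\bx=\mathbf F(\bx)\,dt+\bB\,d\bw,\qquad d\bw=\bu\,dt+d\bw^u,\qquad 0\le t\le T.
\end{equation}
Here $\bx\in\mathbb R^m$, and $\bB\in\mathbb R^{m\times d}$ has full column rank. The total input $\bw$ is the sum of a control $\bu$ and a standard Brownian motion $\bw^u$. The initial state may have any distribution. We assume only that the uncontrolled equation has a unique global strong solution. This holds if $\mathbf F$ is locally Lipschitz and $\bx\cdot\mathbf F(\bx)\le C(1+|\bx|^2)$. It therefore covers FitzHugh--Nagumo networks and Fourier--Galerkin truncations of the Kolmogorov flow and of the modified nonlinear Schr\"odinger equation.

The noise may be arbitrarily weak. It supplies a scale for ``minimal'' actuation, which is otherwise hard to define, since tiny perturbations can redirect a noise-free chaotic trajectory~\cite{ogy}.

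We write $\Pp$ and $\Pp_u$ for the uncontrolled and controlled laws, and $\Fc_t$ for the history up to time $t$. The event $A$ can be any property of the trajectory, such as $A=\{\max_{t\le T}q(\bx(t))>q_*\}$ for a quantity of interest $q$. We set $p=\Pp(A)$. The energy of a controller is
\[
\En(\bu)=\half\E_u\int_0^T|\bu|^2dt .
\]
Section~\ref{si:background} gives the precise definitions.

\subsection{Sensitivity-Balanced Projections}
Let $\mathbf Q(\bx)$ collect future values of $q$. CoBRAS factors the state covariance as $\mathbf X\mathbf X^T$ and the gradient covariance $\E[\nabla\mathbf Q\nabla\mathbf Q^T]$ as $\mathbf Y\mathbf Y^T$. The singular value decomposition (SVD) $\mathbf Y^T\mathbf X=\mathbf U\mathbf\Sigma\mathbf V^T$ then gives
\begin{equation}\label{eq:cobras}
\bPhi=\mathbf X\mathbf V_r\mathbf\Sigma_r^{-1/2},\qquad\bPsi=\mathbf Y\mathbf U_r\mathbf\Sigma_r^{-1/2},\qquad\mathbf z=\bPsi^T\bx .
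\end{equation}
For Gaussian states, $\E|\mathbf Q-\E[\mathbf Q\mid\mathbf z]|^2\le\sum_{i>r}\sigma_i^2$~\cite{otto,zahm20}. This bound need not be small compared with $p$, can grow exponentially with the horizon in a chaotic system, and does not account for feedback.

\subsection{Minimal-Energy Suppression}
Let $H_t=\Pp(A^c\mid\Fc_t)$ be the running probability that no event occurs. Since $H$ is a martingale, we can write $dH=H\,\us\cdot d\bw$, which defines the \emph{ideal control} $\us$. For a threshold event that has not yet occurred, $H_t=h(t,\bx(t))$, where $1-h$ is the finite-time committor. When $h$ is smooth,
\begin{equation}\label{eq:ideal}
\us=\bB^T\nabla\log h .
\end{equation}
Applying $\us$ produces the law $\Pp_*=(\mathbf 1_{A^c}/H_0)\,\Pp$. Averages $\E_*$ are therefore averages over \emph{uncontrolled} event-free trajectories, weighted by $1/H_0$. No controller rules out $A$ with less energy than the ideal one~\cite{fleming,daipra}, which uses
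\begin{equation}\label{eq:emin}
\Emin=\half\E_*\int_0^T|\us|^2dt=\E[-\log H_0].
\end{equation}
We assume $0<\Emin<\infty$. If $H_0\ge\half$, then $p\le\Emin\le(2\log2)\,p$, and $\Emin/p\to1$ as $H_0\to1$ uniformly.

\section{Committor-Balanced Projections for Extreme Events}
We diagonalize the covariance of the ideal control,
\begin{equation}\label{eq:M}
\bM=\E_*\int_0^T\us(\us)^Tdt=\mathbf V\mathbf\Sigma^2\mathbf V^T,\qquad\theta_r=\frac{\sum_{i>r}\sigma_i^2}{\sum_i\sigma_i^2},
\end{equation}
with $\sigma_1\ge\sigma_2\ge\cdots$. For $\sigma_r>0$, the \emph{committor-balanced modes} are
\begin{equation}\label{eq:modes}
\bPhi=\bB\mathbf V_r\mathbf\Sigma_r^{-1/2},\qquad\bPsi=\bB(\bB^T\bB)^{-1}\mathbf V_r\mathbf\Sigma_r^{1/2}.
\end{equation}
They are biorthogonal, and $\bPhi\bPsi^T\bB=\bB\bPi$, where $\bPi=\mathbf V_r\mathbf V_r^T$.

For invertible $\bB$, this is Eq.~\ref{eq:cobras} with two substitutions. The forcing $\bB$ replaces the state snapshots $\mathbf X$, and the snapshots in $\mathbf Y$ are taken of $\nabla\log h$. The second change means that future uncertainty is averaged out \emph{before} the gradient is squared. A direction whose large effects cancel on average then receives little weight. By Eq.~\ref{eq:emin}, $\operatorname{tr}\bM=2\Emin$, however strongly the dynamics amplify perturbations.

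\subsection{Localized Events}
To treat fixed and moving actuators together, we let the control take values in a closed set $\Cc_t\subseteq\mathbb R^d$ that contains $0$ and may depend on the history. We assume that a nearest point to $\us(t)$ in $\Cc_t$ can be chosen predictably. The \emph{discarded fraction} is
\begin{equation}\label{eq:theta}
\theta(\Cc)=\frac1{2\Emin}\,\E_*\int_0^T\dist(\us,\Cc_t)^2dt\in[0,1].
\end{equation}
Among fixed $r$-dimensional subspaces, $\theta(\Cc)$ is minimized by the range of $\bPi$, where it equals $\theta_r$.

For localized events on a periodic grid, let $\mathbf T_\eta$ be the shift by $\eta$, and let $\eta(t)$ be a predictable location, such as the peak of $|\us|$. A bank of $r$ sliding filters corresponds to $\Cc_t=\mathbf T_{\eta(t)}\mathcal V$ with $\dim\mathcal V=r$. Shifts are orthogonal, so the best $\mathcal V$ and its discarded fraction follow from Eq.~\ref{eq:M} after recentering $\us$ to $\mathbf T_{\eta(t)}^T\us$, as in the localized method of~\cite{zolman}. Limits on the amplitude or on the number of active grid points are further examples of $\Cc$.

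\subsection{Predicting Events}
For a threshold event, let $\nu_t$ be the law of $\bx(t)$ given that no event has occurred yet. The best mean-square forecast of an event-free future from $\mathbf z=\bPsi^T\bx$ is $\hat h(t,\mathbf z)=\E_{\nu_t}[h\mid\mathbf z]$. Its excess Brier score over the full-state forecast is $\E_{\nu_t}(h-\hat h)^2$.

\subsection{Suppressing Events}\label{sec:controller}
Let $\uh$ be the nearest point to $\us$ in $\Cc_t$. We apply $\uh$ until the discarded part of the ideal control has exhausted a budget $s>0$:
\begin{equation}\label{eq:controller}
\bu=\uh\,\mathbf 1\{t\le\rho\},\qquad\rho=T\wedge\inf\{t:S_t\ge s\},\qquad S_t=\half\int_0^t|\uh-\us|^2dt' .
\end{equation}
For the leading modes, the applied forcing is the oblique projection $\bPhi\bPsi^T(\bB\us)$ of the ideal forcing. The cut-off keeps the controller from spending unbounded energy on an event that is arriving through directions it cannot actuate.

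\section{Results}
We first show that the discarded fraction governs what a constrained controller can achieve. We then compare with CoBRAS, and turn to smooth penalties, forecasts and learned surrogates. All proofs are in the Supplementary Information.

\subsection{Counting the Actuators}
Call a controller \emph{$\varepsilon$-efficient} if $\Pp_u(A)\le\varepsilon\Emin$ and $\En(\bu)\le(1+\varepsilon)\Emin$. For a rare event, it removes all but about a fraction $\varepsilon$ of the events at nearly the minimal energy.

\begin{theorem}\label{thm:main}
Let $\Cc$ be an actuation constraint as above.
\begin{enumerate}
\item[(a)] For every $s>0$, the controller in Eq.~\ref{eq:controller} satisfies
\[
\Pp_u(A)\le(1+s^{-1/2})^2\,\theta(\Cc)\,\Emin,\qquad\En(\bu)\le\big[1+(1+s^{1/2})^2\,\theta(\Cc)\big]\Emin .
\]
In particular, for $s=1$ it is $4\theta(\Cc)$-efficient.
\item[(b)] Suppose $H_0\ge\half$ almost surely. If some controller with values in $\Cc$ is $\varepsilon$-efficient, with $0<\varepsilon\le1$, then
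\[
\theta(\Cc)\le5\varepsilon\log^2(e/\varepsilon).
\]
\end{enumerate}
\end{theorem}

\paragraph{Suppressing Events.} The leading $r$ modes are $4\theta_r$-efficient. For example, if they hold $99\%$ of $\sum_i\sigma_i^2$ and $\Emin\approx p$, they remove at least about $96\%$ of the events with at most $4\%$ extra energy. This is a statement about the closed loop, although $\theta_r$ involves only uncontrolled trajectories.

\paragraph{Ruling Out Better Modes.} Part (b) applies to every feedback law, including randomized laws with memory. Suppose that \emph{any} $r$ actuators are $\varepsilon$-efficient. Then $\theta_r\le5\varepsilon\log^2(e/\varepsilon)$, so the leading $r$ modes are $20\varepsilon\log^2(e/\varepsilon)$-efficient. Hence a rank-$r$ mechanism, in the sense of efficient suppression, exists exactly when $\theta_r$ is small. Slow decay of this spectrum proves that no such mechanism exists. The same conclusions hold for sliding filters that follow a given $\eta(t)$.

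\paragraph{Sharpness.} The order of neither bound can be improved.

\begin{proposition}\label{prop:sharp}
(i) There are systems with $\theta_1\Emin$ arbitrarily small in which every controller acting on the leading mode has $\Pp_u(A)\ge1-e^{-\theta_1\Emin}$. (ii) As $\varepsilon\to0$, there are systems with $H_0\ge\half$ that have an $\varepsilon$-efficient controller with one actuator, and yet $\theta_1=(1+o(1))\,\varepsilon\log^2(1/\varepsilon)$.
\end{proposition}

Thus the constant $1$ that part (a) approaches as $s\to\infty$ is optimal, and the squared logarithm in part (b) is necessary.

\subsection{A Mechanism That CoBRAS Misses}
Consider the stable linear system $d\bx=-\bx\,dt+d\bw$ in $\mathbb R^m$, with
\begin{equation}\label{eq:example}
q(\bx)=x_1+\frac a{m-1}\sum_{j=2}^m\cos(Nx_j).
\end{equation}
The second term is small but very sensitive. It plays the role of rapidly amplified fluctuations that barely affect whether an event occurs. Zahm et al.~\cite{zahm20} used similar oscillations to show that gradient bounds can be loose. We compute the CoBRAS modes from the stationary law, differentiating along the realized noise, and control the threshold event from $\bx(0)=0$.

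\begin{proposition}\label{prop:cobras}
For every $m\ge2$, $T>0$ and $\delta\in(0,1)$, there are $q_*$, $a$ and $N$ such that:
\begin{enumerate}
\item[(i)] every controller acting on the first $m-1$ CoBRAS modes has $\Pp_u(A)\ge(1-\delta)p$, whatever its energy;
\item[(ii)] the first committor-balanced mode gives $\Pp_u(A)\le\delta p$ with $\En(\bu)\le(1+\delta)\Emin$.
\end{enumerate}
The same holds if the gradient covariance of CoBRAS is replaced by $\E[\psi(q)\nabla q\nabla q^T]$, for any given bounded weight $\psi\ge0$ that is not almost everywhere zero.
\end{proposition}

The weighted covariance is the form used by failure-informed methods~\cite{uribe,breaz}. The states here are Gaussian, so the failure occurs within the scope of the existing CoBRAS bound.

\subsection{Smooth Penalties and Backpropagation}
One may prefer to penalize events instead of forbidding them. Let $\ell$ be any function of the trajectory with $0\le\ell\le\kappa$, and let $J(\bu)=\E_u\ell+\En(\bu)$. In this subsection we define $H$, $\us$, $\Pp_*$ and $\bM$ with $e^{-\ell}$ in place of $\mathbf 1_{A^c}$. The unconstrained minimum of $J$ is $J_{\min}=\E[-\log H_0]$.

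\begin{theorem}\label{thm:soft}
Let $\Delta(\Cc)=\half\E_*\int_0^T\dist(\us,\Cc_t)^2dt$. Then
\[
\frac{\Delta(\Cc)}{(1+\kappa^{1/2})^2}\;\le\;\inf_{\bu\in\Cc}J(\bu)-J_{\min}\;\le\;(1+\kappa^{1/3})^3\,\Delta(\Cc).
\]
The controller in Eq.~\ref{eq:controller} with $s=\kappa^{2/3}$ satisfies the upper bound. Both factors are asymptotically optimal as $\kappa\to\infty$.
\end{theorem}

The price of using $r$ optimally chosen actuators is therefore $\half\sum_{i>r}\sigma_i^2$, up to factors that depend only on $\kappa$. No condition on the initial states is needed.

\paragraph{Using Backpropagated Gradients.} Suppose $\mathbf F$ is $C^1$ with bounded derivative, and $\ell$ is a $C^1$ function of finitely many snapshots with bounded gradient. Let $\mathbf g_t$ be the gradient of $\ell$ with respect to a kick to $\bx(t)$, backpropagated along the realized noise. The Clark--Ocone formula~\cite{nualart}, applied to $e^{-\ell}$, gives $\us(t)=-\bB^T\E_*[\mathbf g_t\mid\Fc_t]$. By Jensen's inequality,
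\[
\bM\preceq\bM_{\rm raw}:=\E_*\int_0^T\bB^T\mathbf g_t\mathbf g_t^T\bB\,dt .
\]
So the leading $r$ eigenvectors of $\bM_{\rm raw}$ admit a controller whose excess cost is at most $\half(1+\kappa^{1/3})^3$ times the sum of the remaining eigenvalues. This gives an automatic differentiation pipeline like that of~\cite{zolman} a one-sided control guarantee for non-Gaussian states. The converse requires the averaged gradient.

\subsection{Forecasts from the Reduced Coordinates}
The modes in Eq.~\ref{eq:modes} also certify forecasts, under the kind of hypothesis used in~\cite{zahm20,zahm22}. Let $A$ be a threshold event and $t_A$ its time of onset.

\begin{proposition}\label{prop:forecast}
Suppose $\bB$ is invertible, Eq.~\ref{eq:ideal} holds, and for each $t$ the subspace Poincar\'e inequality $\E_{\nu_t}(h-\hat h)^2\le C_P\,\E_{\nu_t}|(\bI-\bPi)\bB^T\nabla h|^2$ holds. Then
\[
\int_0^T\Pp(t<t_A)\,\E_{\nu_t}(h-\hat h)^2\,dt\le2C_P\,\theta_r\,\Emin .
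\]
\end{proposition}

This bound scales with the event probability and involves no growth rate of the dynamics. The hypothesis holds, for example, when $\nu_t$ has a density $e^{-U}$ on a convex set and $\bB^T\nabla^2U\,\bB\succeq\bI/C_P$~\cite{bl}. We do not claim it for chaotic attractors.

\subsection{Data-Driven Modes}
In practice $\us$ must be learned. For a bounded predictable feedback law $\uh$, define
\[
\Lambda(\uh)=\int_0^T\uh\cdot d\bw-\half\int_0^T|\uh|^2dt,\qquad\Delta(\uh)=\half\E_*\int_0^T|\uh-\us|^2dt .
\]
Maximizing $\E_*\Lambda$ is the cross-entropy method~\cite{zhang,kappen}. It uses only uncontrolled trajectories. The increments $d\bw$ follow from Eq.~\ref{eq:sde}, so $\mathbf F$ is evaluated but never differentiated.

\begin{proposition}\label{prop:data}
We have $\Delta(\uh)=\Emin-\E_*\Lambda(\uh)$. Applied with no cut-off, the law $\uh$ gives $\Pp_{\hat u}(A)\le\Delta(\uh)$. If $\hat\bPi$ projects onto the leading $r$ eigenvectors of $\E_*\int_0^T\uh\uh^Tdt$, then the rank-$r$ law $\bu=\hat\bPi\uh$ gives
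\[
\Pp_u(A)\le\Big(\sqrt{\theta_r\Emin}+2\sqrt{\Delta(\uh)}\Big)^2 .
\]
\end{proposition}

The first identity is the standard one behind that method. Here it shows that the training loss measures exactly the gradient error that matters for suppression, which a next-step prediction loss does not do. The bound $\Pp_{\hat u}(A)\le\Delta(\uh)$ also applies to bounded laws that read only $\mathbf z$, such as the classifier-based controllers of~\cite{zolman}.

\section{Discussion}
In this work, we showed that a single spectrum determines how many actuators are needed to suppress an extreme event efficiently, and that its leading modes are nearly the best choice. The guarantee holds in closed loop, is relative to the probability of the event, and needs no Gaussian approximation of the attractor. CoBRAS can fail the same task at every rank below the state dimension. This does not contradict its success on the examples of~\cite{zolman}, but it shows that such success is not automatic.

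The main difficulty is that a controller changes which states are visited. We handle this by comparing expectations under $\Pp_u$ and $\Pp_*$ directly, without assuming a bounded likelihood ratio. The upper bound uses the Hellinger distance, which plays a similar role in horizon-free bounds for imitation learning~\cite{foster}. The converse is a quantitative relative of the stability of martingales of bounded mean oscillation under changes of measure~\cite{kazamaki}.

Several limitations remain. The theory requires noise in the actuated channels, so it covers randomly forced versions of the benchmarks in~\cite{zolman} and not the noise-free ones. The controller of Theorem~\ref{thm:main} acts on $r$ modes but reads the full state, and it leaves a fraction of the events. Its converse concerns nearly minimal energy, and much stronger actuation of other modes might also succeed. Finally, we do not bound the cost of learning $\us$, and we have not computed $\theta_r$ for the benchmarks. Doing so, and certifying forecasts without a Poincar\'e inequality, are natural next steps.

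\section*{Materials}
This work is analytical. No simulations or experiments were performed.

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S-\arabic{section}}
\renewcommand{\theequation}{S-\arabic{equation}}
\section*{Supplementary Information}

\section{Extended Background}\label{si:background}
Under $\Pp$, the input $\bw$ is a Brownian motion independent of $\Fc_0$. The field $\Fc_0$ contains the initial state and any random seed used by the controller, and $\Fc_t$ is generated by $\Fc_0$ and $\bw$ up to time $t$, with the usual completion. The state is a fixed causal function of $\bx(0)$ and $\bw$. Since $\bB$ has full column rank, $\bw$ can in turn be read from the state history.

\begin{definition}
A \textbf{controller} is a probability measure $\Pp_u\ll\Pp$ that agrees with $\Pp$ on $\Fc_0$. Its \textbf{control} is the predictable process $\bu$ for which $\bw^u=\bw-\int\bu\,dt$ is a $\Pp_u$-Brownian motion.
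\end{definition}

We use the following standard facts from Girsanov theory~\cite{follmer,leonard,js}. Every such measure has a control, and every closed loop of finite energy gives such a measure. Every $\Pp_u$-martingale is its initial value plus a stochastic integral against $\bw^u$. If $L$ is the density process of $\Pp_u$ and $\tau\le\tau'$ are stopping times, then
\begin{equation}\label{eq:entropy}
\E_u[\log L_{\tau'}-\log L_\tau\mid\Fc_\tau]=\half\E_u\Big[\int_\tau^{\tau'}|\bu|^2dt\Bigm|\Fc_\tau\Big].
\end{equation}

Let $f$ be either $\mathbf 1_{A^c}$ or $e^{-\ell}$, and let $H_t=\E[f\mid\Fc_t]\in[0,1]$. Write $dH=\mathbf Z\cdot d\bw$, and set $\us=\mathbf Z/H$ where $H>0$ and $\us=0$ elsewhere. The measure $\Pp_*=(f/H_0)\Pp$ is a controller with density process $H/H_0$ and control $\us$. We write $\bw^*$ for its Brownian motion. By Eq.~\ref{eq:entropy},
\begin{equation}\label{eq:remaining}
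\half\E_*\Big[\int_\tau^{\tau'}|\us|^2dt\Bigm|\Fc_\tau\Big]=\E_*[\log H_{\tau'}-\log H_\tau\mid\Fc_\tau]\le-\log H_\tau .
\end{equation}
For $f=\mathbf 1_{A^c}$, taking $\tau=0$ and $\tau'=T$ gives Eq.~\ref{eq:emin}.

\begin{lemma}\label{lem:value}
Let $\bu$ have finite energy, and let $H$ be bounded below by a positive constant on $[\tau,\tau']$. Then
\[
\E_u\Big[\log H_\tau-\log H_{\tau'}+\half\int_\tau^{\tau'}|\bu|^2dt\Bigm|\Fc_\tau\Big]=\half\E_u\Big[\int_\tau^{\tau'}|\bu-\us|^2dt\Bigm|\Fc_\tau\Big].
\]
\end{lemma}
\begin{proof}
It\^o's formula gives $d\log H=\us\cdot d\bw^u+(\bu\cdot\us-\half|\us|^2)\,dt$, that is,
\[
-d\log H+\half|\bu|^2dt=\half|\bu-\us|^2dt-\us\cdot d\bw^u .
\]
Localize the stochastic integral and take conditional expectations. Then remove the localization, by bounded convergence for $\log H$ and monotone convergence for the time integrals.
\end{proof}

Taking $f=e^{-\ell}$ and $\tau'=T$ yields, for any bounded $\ell\ge0$,
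\begin{equation}\label{eq:gibbs}
\E_u\Big[\ell+\half\int_\tau^T|\bu|^2dt\Bigm|\Fc_\tau\Big]\ge-\log\E[e^{-\ell}\mid\Fc_\tau].
\end{equation}
With $\tau=0$, $\ell=\kappa\mathbf 1_A$ and $\kappa\to\infty$, this confirms that $\Pp_u(A)=0$ requires $\En(\bu)\ge\Emin$.

\section{The Projected Controller}
The next lemma transfers the discarded energy from the ideal law to the closed loop. It holds for either choice of $f$.

\begin{lemma}\label{lem:upper}
Let $\uh$ be predictable, with $\Delta=\half\E_*\int_0^T|\uh-\us|^2dt<\infty$. There is a controller whose control is given by Eq.~\ref{eq:controller}. It is equivalent to $\Pp_*$ on $\Fc_\rho$, and
\[
\E_uS_\rho\le(1+\sqrt s)^2\Delta,\qquad\En(\bu)\le\E[-\log H_0]+\E_uS_\rho .
\]
\end{lemma}
\begin{proof}
Let $\bb=\uh-\us$ and $\Xi=\exp\big(\int_0^\rho\bb\cdot d\bw^*-S_\rho\big)$. Since $S_\rho\le s$ holds $\Pp_*$-almost surely, Novikov's criterion gives $\E_*[\Xi\mid\Fc_0]=1$. Define
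\[
\Pp_u=\Xi\,\frac{H_\rho}{H_0}\,\Pp,
\]
with density zero where $H_\rho=0$. On $\Fc_\rho$ this measure equals $\Xi\,\Pp_*$, so by Girsanov's theorem its control up to $\rho$ is $\us+\bb=\uh$. Its density process is constant after $\rho$, so the control then vanishes.

Let $\|\cdot\|$ be the norm of $L^2(\Pp_*)$. The inequality $1-y\le-\log y$ gives
\[
\|\sqrt\Xi-1\|^2=2\,\E_*[1-\sqrt\Xi]\le-\E_*\log\Xi=\E_*S_\rho\le\Delta .
\]
Therefore
\[
\sqrt{\E_uS_\rho}=\big\|\sqrt{\Xi S_\rho}\big\|\le\big\|\sqrt{S_\rho}\big\|+\sqrt s\,\|\sqrt\Xi-1\|\le(1+\sqrt s)\sqrt\Delta .
\]
Finally, $\log\Xi=\int_0^\rho\bb\cdot d\bw^u+S_\rho$, so $\E_u\log\Xi=\E_uS_\rho$. By Eq.~\ref{eq:entropy}, $\En(\bu)=\E_u[\log\Xi+\log H_\rho-\log H_0]$. The energy bound follows because $H_\rho\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Lemma~\ref{lem:upper} with $f=\mathbf 1_{A^c}$, so that $\Delta=\theta(\Cc)\Emin$. The control lies in $\Cc_t$ because $0\in\Cc_t$. The set $A\cap\{\rho=T\}$ belongs to $\Fc_\rho$ and is $\Pp_*$-null, hence $\Pp_u$-null. On $\{\rho<T\}$ we have $S_\rho=s$. Thus
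\[
\Pp_u(A)\le\Pp_u(\rho<T)\le s^{-1}\E_uS_\rho\le(1+s^{-1/2})^2\Delta .
\]
The energy bound follows from the two inequalities of the lemma.
\end{proof}

\section{The Converse}
Write $v=\dist(\us,\Cc_t)$. Then $v\le|\us|$, and $v\le|\bu-\us|$ for every control with values in $\Cc$. The second inequality is pointwise, but we need to integrate its two sides under different laws. A controller might profit by steering away from the states where $v$ is large, and the next lemma limits this gain.

\begin{lemma}\label{lem:lower}
Let $\tau$ be a stopping time such that $H$ is bounded below by a positive constant on $[0,\tau]$. Suppose that for some $K>0$ and all $t$,
\[
\half\E_*\Big[\int_{t\wedge\tau}^\tau|\us|^2dt'\Bigm|\Fc_t\Big]\le K .
\]
Then every controller with values in $\Cc$ satisfies
\[
\E_*\int_0^\tau v^2dt\le(1+\sqrt K)^2\,\E_u\int_0^\tau|\bu-\us|^2dt .
\]
\end{lemma}
\begin{proof}
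Let $R_t=\half\E_*[\int_{t\wedge\tau}^\tau v^2dt'\mid\Fc_t]$. This continuous process lies in $[0,K]$, and $R_\tau=0$. By martingale representation under $\Pp_*$, we have $dR=-\half v^2dt+\boldsymbol\zeta\cdot d\bw^*$ on $[0,\tau]$ for some predictable $\boldsymbol\zeta$. On $\Fc_\tau$ the measures $\Pp_*$ and $\Pp$ are equivalent, so these statements also hold $\Pp_u$-almost surely. With $\bb=\bu-\us$,
\[
dR=\big(-\half v^2+\boldsymbol\zeta\cdot\bb\big)dt+\boldsymbol\zeta\cdot d\bw^u .
\]
Set
\[
\alpha=\frac{\sqrt K}{1+\sqrt K},\qquad c=K+\sqrt K,\qquad\varphi(y)=-\alpha\log(1-y/c).
\]
On $[0,K]$ the function $\varphi$ is bounded and satisfies
\[
0<\varphi'\le1-\alpha,\qquad\varphi''=\frac{(\varphi')^2}\alpha,\qquad\varphi(y)\ge\frac{\alpha y}c=\frac y{(1+\sqrt K)^2}.
\]
By It\^o's formula and $v\le|\bb|$, the $\Pp_u$-drift of $\varphi(R_t)+\half\int_0^t|\bb|^2dt'$ is
\[
\half|\bb|^2-\half\varphi'v^2+\varphi'\,\boldsymbol\zeta\cdot\bb+\frac{(\varphi')^2}{2\alpha}|\boldsymbol\zeta|^2\;\ge\;\frac1{2\alpha}\big|\alpha\bb+\varphi'\boldsymbol\zeta\big|^2\;\ge\;0 .
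\]
Localizing, and using that $\varphi(R)$ is bounded and vanishes at $\tau$, we obtain $\E_u\varphi(R_0)\le\half\E_u\int_0^\tau|\bb|^2dt$. Since $\Pp_u$ and $\Pp_*$ agree on $\Fc_0$, the left side is at least $\E_*R_0/(1+\sqrt K)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $k=\log(1/\varepsilon)$. The claim is $\theta(\Cc)\le5\varepsilon(1+k)^2$. If $k\le2$, then $1+k\ge e^{k/2}$, so the right side exceeds $1$. Assume therefore that $k>2$.

Let $\tau$ be the first time at which $H=\varepsilon$, or $T$ if there is none. The process $H$ is continuous, starts above $\varepsilon$, and ends in $\{0,1\}$. Hence $H\ge\varepsilon$ on $[0,\tau]$, and $\log H_\tau=-k\,\mathbf 1\{\tau<T\}$. Let $\pi=\Pp_u(\tau<T)$, and let $\En_1$ and $\En_2$ be the energies spent before and after $\tau$.

\emph{Step 1: the controller is close to ideal before $\tau$.} By Lemma~\ref{lem:value},
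\[
\Gamma:=\half\E_u\int_0^\tau|\bu-\us|^2dt=\En_1+k\pi-\Emin .
\]
Apply Eq.~\ref{eq:gibbs} with $\ell=2k\mathbf 1_A$. On $\{\tau<T\}$ its right side is $-\log\big(\varepsilon+(1-\varepsilon)\varepsilon^2\big)\ge k-\varepsilon$. Consequently,
\begin{equation}\label{eq:after}
(k-\varepsilon)\pi\le2k\,\Pp_u(A)+\En_2 .
\end{equation}
By efficiency, the right side is at most $(2k\varepsilon+1+\varepsilon)\Emin\le(1+5e^{-2})\Emin$. Since $k-\varepsilon\ge2-e^{-2}>1+5e^{-2}$, we get $\pi\le\Emin$. Substituting Eq.~\ref{eq:after} into $\Gamma$ gives
\[
\Gamma\le\En(\bu)-\Emin+2k\,\Pp_u(A)+\varepsilon\pi\le2(1+k)\,\varepsilon\Emin .
\]

\emph{Step 2: the discarded energy before $\tau$.} By Eq.~\ref{eq:remaining}, Lemma~\ref{lem:lower} applies with $K=k$. Using $(1+\sqrt k)^2\le2(1+k)$,
\[
\half\E_*\int_0^\tau v^2dt\le(1+\sqrt k)^2\,\Gamma\le4(1+k)^2\varepsilon\Emin .
\]

\emph{Step 3: the discarded energy after $\tau$.} We have $A\subseteq\{\tau<T\}$, and $\Pp(A\mid\Fc_\tau)=1-\varepsilon$ on $\{\tau<T\}$. So $\Pp(\tau<T)=p/(1-\varepsilon)$. Since $H_0\ge\half$ and $p\le\Emin$,
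\[
\Pp_*(\tau<T)=\E\Big[\frac\varepsilon{H_0}\mathbf 1\{\tau<T\}\Big]\le\frac{2\varepsilon p}{1-\varepsilon}\le3\varepsilon\Emin .
\]
By $v\le|\us|$ and Eq.~\ref{eq:remaining}, $\half\E_*\int_\tau^Tv^2dt\le k\,\Pp_*(\tau<T)\le3k\varepsilon\Emin$.

Adding Steps 2 and 3 gives $\theta(\Cc)\le[4(1+k)^2+3k]\,\varepsilon\le5(1+k)^2\varepsilon$.
\end{proof}

\section{Examples}
\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In both parts, $d\bx=d\bw$ in $\mathbb R^2$ and $\bx(0)=0$.

(i) Let $A=A_1\cup A_2$, where $A_i=\{|w_i(T)|>\beta_i\}$ has probability $p_i$ and $p_1>p_2$. The two coordinates are independent and symmetric under $\Pp_*$. So $\bM$ is diagonal, with entries $-2\log(1-p_i)$ by Eq.~\ref{eq:emin}. The leading mode is $\mathbf e_1$, and $\theta_1\Emin=-\log(1-p_2)$. A control along $\mathbf e_1$ leaves $w_2$ a Brownian motion. Hence $\Pp_u(A)\ge p_2=1-e^{-\theta_1\Emin}$.

(ii) Let $T=2$ and $\delta=\varepsilon\log(1/\varepsilon)$. Choose thresholds so that $G=\{w_1(1)>\beta_1\}$ has probability $\gamma$ and $D=\{w_2(2)-w_2(1)>\beta_2\}$ has probability $\delta$. Let $A=G\cap D^c$, so that $p=\gamma(1-\delta)$.

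The ideal control points along $\mathbf e_1$ on $[0,1]$ and along $\mathbf e_2$ on $[1,2]$, so $\bM$ is diagonal. We have $H_1=\delta$ on $G$ and $H_1=1$ elsewhere. By Eq.~\ref{eq:remaining},
\[
\half M_{22}=\Pp_*(G)\log(1/\delta)=\frac{\gamma\delta}{1-p}\log(1/\delta).
\]
As $\gamma\to0$, the ratio $M_{22}/\operatorname{tr}\bM$ tends to $\delta\log(1/\delta)/(1-\delta)=(1+o(1))\,\varepsilon\log^2(1/\varepsilon)$. For small $\varepsilon$ and $\gamma$ this ratio is below $\half$, so it equals $\theta_1$.

Now let $\Pp_u$ have density $\varepsilon$ on $G$ and $(1-\varepsilon\gamma)/(1-\gamma)$ on $G^c$. This density depends only on $w_1$, so the control acts along $\mathbf e_1$. It gives $\Pp_u(A)=\varepsilon p\le\varepsilon\Emin$. By Eq.~\ref{eq:entropy},
\[
\En(\bu)=\varepsilon\gamma\log\varepsilon+(1-\varepsilon\gamma)\log\frac{1-\varepsilon\gamma}{1-\gamma}=\gamma(1-\delta-\varepsilon)+O(\gamma^2).
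\]
For small $\gamma$ this is at most $p\le\Emin$, so the controller is $\varepsilon$-efficient.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cobras}]
Let $A_\pm=\{\max_{t\le T}x_1>q_*\mp a\}$, with probabilities $p_\pm$. Then $A_-\subseteq A\subseteq A_+$. Fix $q_*>1$ so large that $p_+\le\half$ for all $a\le1$. The law of the path $x_1$ is equivalent to that of Brownian motion, so its maximum has no atoms and has unbounded support. Hence $p_+$ and $p_-$ tend to the same positive limit as $a\to0$. They do not depend on $N$.

(ii) The ideal controller for $A_+$ acts only along $\mathbf e_1$, rules out $A$, and has energy $-\log(1-p_+)$. It is therefore $\varepsilon$-efficient for $A$, with $\varepsilon=\log(1-p_+)/\log(1-p_-)-1$. This tends to zero with $a$. By Theorem~\ref{thm:main}(b), $\theta_1\to0$ uniformly in $N$. Fix $a$ so small that $(8\log2)\,\theta_1\le\delta$ for all $N$, and $p_-\ge(1-\delta)p_+$. Theorem~\ref{thm:main}(a) with $s=1$ and the bound $\Emin\le(2\log2)p$ give (ii).

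(i) The stationary law is $\mathcal N(0,\bI/2)$, so the CoBRAS modes are eigenvectors of the gradient covariance. The Jacobian of the flow is $e^{-t}\bI$. That covariance is thus a positive multiple of $\E[\psi(q)\nabla q\nabla q^T]$ with $\psi=1$, and it suffices to treat a general $\psi$.

The symmetries $x_j\to-x_j$ for $j\ge2$ make this matrix diagonal. The ratio of its $j$th entry to its first is
\[
\Big(\frac{aN}{m-1}\Big)^2\,\frac{\E[\psi(q)\sin^2(Nx_j)]}{\E[\psi(q)]}.
\]
As $N\to\infty$, the angles $Nx_j\bmod2\pi$ converge in total variation to independent uniform angles. Since $x_1$ has a positive density, both expectations have positive limits. So the ratio exceeds $1$ for large $N$, and the first $m-1$ modes span $\{x_1=0\}$. A control in this subspace leaves the law of $x_1$ unchanged. Hence $\Pp_u(A)\ge p_-\ge(1-\delta)p$.
\end{proof}

\section{Bounded Penalties}
\begin{proof}[Proof of Theorem~\ref{thm:soft}]
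Here $e^{-\kappa}\le H\le1$. For any controller of finite energy, Lemma~\ref{lem:value} gives
\[
J(\bu)-J_{\min}=\half\E_u\int_0^T|\bu-\us|^2dt .
\]
By Eq.~\ref{eq:remaining}, Lemma~\ref{lem:lower} applies with $\tau=T$ and $K=\kappa$. This proves the lower bound.

For the upper bound, take the controller of Lemma~\ref{lem:upper}. The interval $[0,\rho]$ contributes $\E_uS_\rho$ to the integral above. After $\rho$ the control vanishes. By Lemma~\ref{lem:value}, the rest contributes $\E_u[\log H_\rho+\ell]$. The quantity $\log H_\rho+\ell$ is at most $\kappa$, and it vanishes on $\{\rho=T\}$. Therefore
\[
J(\bu)-J_{\min}\le\E_uS_\rho+\kappa\,\Pp_u(\rho<T)\le(1+\kappa/s)(1+\sqrt s)^2\Delta(\Cc).
\]
The choice $s=\kappa^{2/3}$ gives the factor $(1+\kappa^{1/3})^3$.

For optimality, take $\Fc_0$ trivial, $\Cc=\{0\}$ and $\ell=\kappa\mathbf 1_A$. Then $H_0=1-p+pe^{-\kappa}$, and
\[
J(0)-J_{\min}=\kappa p+\log H_0,\qquad\Delta(\Cc)=-\frac{\kappa pe^{-\kappa}}{H_0}-\log H_0 .
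\]
Their ratio tends to $c(\kappa)=(\kappa-1+e^{-\kappa})/(1-(1+\kappa)e^{-\kappa})$ as $p\to0$, and to $1/c(\kappa)$ as $p\to1$. As $\kappa\to\infty$, the quantities $c(\kappa)$, $(1+\kappa^{1/2})^2$ and $(1+\kappa^{1/3})^3$ are all asymptotic to $\kappa$.
\end{proof}

\section{Forecasts and Surrogates}
\begin{proof}[Proof of Proposition~\ref{prop:forecast}]
By Eq.~\ref{eq:ideal}, $H\us=\bB^T\nabla h$ before $t_A$. By the Poincar\'e hypothesis, the left side is at most $C_P\,\E\int_0^TH_t^2\,|(\bI-\bPi)\us|^2dt$. Since $H_t^2\le H_t/H_0$, this is at most
\[
C_P\,\E_*\int_0^T|(\bI-\bPi)\us|^2dt=2C_P\,\theta_r\Emin .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:data}]
Let $\Delta_0=\half\E_*[\int_0^T|\uh-\us|^2dt\mid\Fc_0]$. Substituting $d\bw=\us dt+d\bw^*$ and using Eq.~\ref{eq:remaining},
\[
\E_*[\Lambda\mid\Fc_0]=\E_*\Big[\int_0^T\big(\uh\cdot\us-\half|\uh|^2\big)dt\Bigm|\Fc_0\Big]=-\log H_0-\Delta_0 .
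\]
Averaging gives the first identity. Since $\uh$ is bounded, $\Pp_{\hat u}=e^\Lambda\Pp$. By Jensen's inequality,
\[
\Pp_{\hat u}(A^c\mid\Fc_0)=H_0\,\E_*[e^\Lambda\mid\Fc_0]\ge e^{-\Delta_0}\ge1-\Delta_0,
\]
so $\Pp_{\hat u}(A)\le\Delta(\uh)$.

For the last claim, let $\|\mathbf y\|^2=\half\E_*\int_0^T|\mathbf y|^2dt$. The projector $\hat\bPi$ minimizes $\|(\bI-\hat\bPi)\uh\|$ among orthogonal projectors of rank $r$. Hence
\[
\|\hat\bPi\uh-\us\|\le\|(\bI-\bPi)\uh\|+\|\uh-\us\|\le\|(\bI-\bPi)\us\|+2\|\uh-\us\|=\sqrt{\theta_r\Emin}+2\sqrt{\Delta(\uh)} .
\]
Applying the previous bound to the bounded law $\hat\bPi\uh$ completes the proof.
\end{proof}

\end{document}
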